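\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\enh}{\mathrm{enh}}
\newcommand{\wbar}{\overline}
\newcommand{\brac}[1]{\langle #1\rangle}
\newcommand{\Vin}{\mathcal V}

\numberwithin{equation}{section}

\title{The reductive monoid of a parabolic subgroup via $\SL(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A parabolic subgroup $P$ of a connected reductive group $G$ determines a
reductive monoid $\wbar M$, whose units form the Levi factor $M$. J.~Wang proved
over any perfect field that $\wbar M$ is the spectrum of
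$k[G]^{U(P^-)\times U(P)}$, and hence a retract of the affine closure of
$G/U(P)$. We give a short proof, based on the Bruhat decomposition and one
identity in $\SL(2)$. It uses neither the classification of reductive monoids
nor highest weight theory. We then deduce Wang's descriptions of $\wbar M$ and
$\wbar{G/U(P)}$ in terms of the Vinberg semigroup and the boundary degeneration.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

\subsubsection{}
Consider opposite parabolic subgroups $P,P^-$ of a connected reductive group $G$
over a perfect field $k$. Write $U,U^-$ for their unipotent radicals and $M$ for
$P\cap P^-$. The closure of $M=P/U$ in $\wbar{G/U}:=\spec k[G]^U$ is a monoid.
It underlies the stratifications of Drinfeld's compactifications
\cite{BG, BFGM} and of the Drinfeld--Lafforgue--Vinberg degeneration
\cite[\S 3.1]{Schieder}.

Arzhantsev and Timashev \cite{AT} described this monoid in characteristic $0$,
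starting from the Peter--Weyl decomposition of $k[G]$. Wang \cite{Wang} treated
all characteristics. He defines a monoid $\wbar M$ by means of an explicit cone
of weights. His main theorem \cite[Theorem 3.2.8]{Wang} says that there are
natural maps
\[ \wbar M\to\wbar{G/U}\to\spec k[G]^{U^-\times U} \]
whose composition is an isomorphism. It follows that the closure of $M$ is
$\wbar M$, and that this closure is normal. Our purpose is to give a simpler
proof of this theorem.

\subsubsection{}
The proof in \cite{Wang} is the only one we know of in arbitrary characteristic.
It compares the two sides as normal reductive monoids. Weyl modules and the
Cartan decomposition over a discrete valuation ring show that $\wbar M$ is such
a monoid. Dual Weyl modules are used to find the weights of $k[G]^U$, and to show
that $M$ is open in $\spec k[G]^{U^-\times U}$. Renner's classification
\cite[Theorem 5.4]{Renner} is then applied twice, first to obtain the map
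$\wbar M\to\wbar{G/U}$ and then to obtain the isomorphism.

We compare the two rings directly, inside $k[M]$. Unwinding the definition, a
function $f\in k[M]$ is regular on $\wbar M$ when
\[ z\mapsto f(m_1\alpha(z)m_2) \]
has no pole at $z=0$, for all $m_1,m_2\in M$ and all coroots $\alpha$ belonging
to $U$. On the other side, $f$ comes from $k[G]^{U^-\times U}$ when the function
$u^-mu\mapsto f(m)$ has no pole along the boundary of the big cell $U^-MU$. The
$2\times2$ identity \eqref{eqn:key} shows that the first condition implies the
second, and the converse is also a computation in $\SL(2)$.

Nothing about the geometry of $\wbar M$ has to be known beforehand. Its
normality, its unit group and its cone are read off afterwards. Grosshans'
theorem that $k[G]^U$ is finitely generated, which is also an input of
\cite{Wang}, plays no part in the isomorphism. We quote it only to conclude that
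$\wbar M$ is of finite type.

\subsubsection{}
For $P=B$, extending a character from the big cell across the Bruhat divisors is
the classical way to prove that $H^0(\check\lambda)\neq0$ for dominant
$\check\lambda$; see \cite[II.2.6]{Jantzen}. Our proof adapts that argument. The
observation is that it applies to every function on a Levi subgroup, and that
the resulting criterion is exactly the definition of $\wbar M$. Constraining the
weights of a $U$-invariant function by restricting it to $\SL(2)$ is also
standard (cf.~\cite[\S 3.2]{GK}). The definitions and the three theorems below
are Wang's. For an earlier description of the functions on a normal reductive
monoid by a condition on weights, see \cite[\S 3]{Doty}.

\subsection{Contents}
In \S\ref{sect:recall} we state the standard facts that we use, and recall how a
cone of weights defines a monoid.

\medskip

Section~\ref{sect:monoid} contains the proof of the main result,
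Theorem~\ref{thm:M}, followed by the basic properties of $\wbar M$.

\medskip

Section~\ref{sect:XPVin} is not needed for the main result. It derives the other
two theorems of \cite{Wang}. For the boundary degeneration we follow Wang's
deduction. For the Vinberg semigroup we replace his use of normality and of the
classification by a direct computation.

\subsection{Conventions}

The base field $k$ is perfect, of any characteristic, with algebraic closure
$\bar k$. Numbered references to \cite{Wang} are to the arXiv version, whose
notation we mostly keep.

\subsubsection{The group $G$}
We write $T$ for the abstract Cartan of $G$, identified through $P$ with that of
$M$. Its weight lattice over $\bar k$ is $\check\Lambda$, the $G$-dominant
weights form $\check\Lambda^+_G$, and the Weyl groups are $W_M\subset W$. Roots
and weights carry a check; coroots do not. The simple roots $\check\alpha_i$ of
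$G$ are indexed by $\Gamma_G$, and those of $M$ by $\Gamma_M\subset\Gamma_G$.
The relation $\check\lambda\le\check\mu$ (resp.~$\check\lambda\le_M\check\mu$)
means that $\check\mu-\check\lambda$ is a non-negative integral combination of
simple roots of $G$ (resp.~$M$).

\subsubsection{Base change}
All our constructions commute with extension of scalars to $\bar k$, and all our
assertions can be tested there. \emph{In proofs we therefore take $k=\bar k$.}
We then fix opposite Borel subgroups $B\subset P$ and $B^-\subset P^-$, and
identify $T$ with $B\cap B^-\subset M$.

\section{Recollections on reductive groups and monoids}\label{sect:recall}

\subsection{Standard facts}\label{sect:facts}
Suppose that $k=\bar k$. The proof of the main theorem rests on the following
facts; see \cite[II.1]{Jantzen} for the first three.

\smallskip

(a) Multiplication $U^-\times M\times U\to G$ is an open embedding, with image
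$\Omega:=P^-P$.

(b) The cells $B^-wB$, for $w\in W$, partition $G$. Each is irreducible and
locally closed, of codimension equal to the length of $w$.

(c) For each coroot $\alpha$ there is a homomorphism
$\varphi_\alpha:\SL(2)\to G$ sending $\mathrm{diag}(z,z^{-1})$ to $\alpha(z)$.
It sends the upper (resp.~lower) unitriangular matrices into the root subgroup
of $\check\alpha$ (resp.~$-\check\alpha$), and sends
$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ to a representative
of the reflection $s_\alpha$.

(d) A rational function on a smooth variety is regular if it has no pole along
any prime divisor.

\subsection{The monoid of a cone}\label{sect:cone}

\subsubsection{}
Let $H$ be a connected reductive group, and realize its abstract Cartan as a
maximal torus of $H_{\bar k}$. For $f\in k[H]$, let $\wt_H(f)$ be the set of
characters of this torus that occur in at least one of the functions
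\[ t\mapsto f(h_1th_2),\qquad h_1,h_2\in H(\bar k). \]
Equivalently, $\wt_H(f)$ is the set of weights of the $H_{\bar k}$-module spanned
by the right translates of $f$. It is finite and stable under the Weyl group.

\subsubsection{}
Given a convex rational polyhedral cone $\check C$ of weights, stable under the
Weyl and Galois groups, put
\[ A(H,\check C):=\{f\in k[H]\mid \wt_H(f)\subset\check C\}. \]
This is the algebra defined in \cite[\S 2.3.1]{Wang}. By Galois descent, its
formation commutes with extension of scalars to $\bar k$. Over $\bar k$ the
algebra $A=A(H,\check C)$ is stable under left and right translations, so the
coproduct of $k[H]$ maps it into
$(A\otimes k[H])\cap(k[H]\otimes A)=A\otimes A$. Thus $\spec A$ is a monoid
scheme. We assume nothing else about it.

\section{The monoid of a parabolic subgroup}\label{sect:monoid}

\subsection{Definition of $\wbar M$}

\subsubsection{The cone $\check C$}
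Let $\Delta_U$ be the set of coroots $\alpha$ for which $\check\alpha$ occurs in
$\Lie U$. These are the positive coroots of $G$ other than those of $M$. Put
\[ \check C:=\{\check\lambda\in\check\Lambda\otimes\mathbb Q\mid
   \brac{\check\lambda,\alpha}\ge0\text{ for all }\alpha\in\Delta_U\}. \]
Like $\Delta_U$, this cone is stable under $W_M$ and the Galois group. Every
$W_M$-orbit contains an $M$-dominant weight, and such a weight lies in $\check C$
exactly when it is $G$-dominant. Hence, as in \cite[Lemma 3.1.4]{Wang},
\begin{equation}\label{eqn:cone}
  \check C\cap\check\Lambda=W_M\cdot\check\Lambda^+_G .
\end{equation}
From now on
\[ A:=A(M,\check C),\qquad \wbar M:=\spec A. \]
By \eqref{eqn:cone}, this is the definition of $\wbar M$ in
\cite[\S 3.1.7]{Wang}.

\begin{lem}\label{lem:test}
A function $f\in k[M]$ lies in $A$ if and only if the Laurent polynomial
$f(m_1\alpha(z)m_2)$ is a polynomial in $z$ for all $\alpha\in\Delta_U$ and
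$m_1,m_2\in M(\bar k)$.
\end{lem}
\begin{proof}
Write $f(m_1tm_2)=\sum c_{\check\lambda}\check\lambda(t)$ for $t\in T$. Then
\[ f(m_1t\,\alpha(z)\,m_2)=\sum c_{\check\lambda}\,\check\lambda(t)\,
   z^{\brac{\check\lambda,\alpha}}. \]
By linear independence of characters, this is a polynomial in $z$ for every $t$
if and only if $c_{\check\lambda}=0$ whenever $\brac{\check\lambda,\alpha}<0$.
\end{proof}

\subsection{Relation to $\wbar{G/U}$}

\begin{lem}\label{lem:res}
Restriction to $M$ maps $k[G]^U$ into $A$. That is, $M\to G/U$ extends to a map
$\wbar M\to\wbar{G/U}$.
\end{lem}
\begin{proof}
Let $F\in k[G]^U$, $\alpha\in\Delta_U$ and $m_1,m_2\in M$. Since $m_2$
normalizes $U$, the function $h\mapsto F(m_1\varphi_\alpha(h)m_2)$ on $\SL(2)$ is
right invariant under upper unitriangular matrices. So it is a regular function
$q$ of the first column of $h$, which ranges over $\mathbb A^2\setminus\{0\}$.
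By \S\ref{sect:facts}(d), $q$ is a polynomial. Now $F(m_1\alpha(z)m_2)=q(z,0)$,
and Lemma~\ref{lem:test} applies.
\end{proof}

Let $U^-$ act on $G$ from the left and $U$ from the right.

\begin{thm}[{\cite[Theorem 3.2.8]{Wang}}]\label{thm:M}
Restriction to $M$ is an isomorphism $k[G]^{U^-\times U}\to A$. Equivalently,
the maps
\[ \wbar M\to\wbar{G/U}\to\spec k[G]^{U^-\times U} \]
compose to an isomorphism.
\end{thm}

\begin{cor}\label{cor:M}
The map $\wbar M\to\wbar{G/U}$ admits a retraction. It is a closed embedding,
and it identifies $\wbar M$ with the closure of $M$.
\end{cor}
\begin{proof}
The theorem provides the retraction. With Lemma~\ref{lem:res}, it also shows that
the image of $k[G]^U\to k[M]$ is exactly $A$.
\end{proof}

The proof of the theorem uses the identity
\begin{equation}\label{eqn:key}
  \begin{pmatrix}z&-1\\1&0\end{pmatrix}=
  \begin{pmatrix}1&0\\z^{-1}&1\end{pmatrix}
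  \begin{pmatrix}z&0\\0&z^{-1}\end{pmatrix}
  \begin{pmatrix}1&-z^{-1}\\0&1\end{pmatrix},\qquad z\ne0.
\end{equation}
For $\alpha\in\Delta_U$, let $c_\alpha(z)$ be the image of the left-hand side
under $\varphi_\alpha$. The curve $c_\alpha$ is defined on all of $\mathbb A^1$.
The point $c_\alpha(0)$ represents $s_\alpha$, while
$c_\alpha(z)\in U^-\alpha(z)U$ for $z\neq0$.

\begin{proof}[Proof of Theorem~\ref{thm:M}]
Restriction lands in $A$ by Lemma~\ref{lem:res}, and it is injective because
$\Omega$ is dense. Given a nonzero $f\in A$, define a regular function on
$\Omega$ by
\[ F(u^-mu):=f(m). \]
It is $U^-\times U$-invariant, so we need only show that it is regular on $G$.

If it is not, it has a pole along a prime divisor $D\subset G\setminus\Omega$.
By \S\ref{sect:facts}(b), $D$ is the closure of $B^-s_\alpha B$ for a simple
coroot $\alpha$. If $\alpha$ were a coroot of $M$, this cell would lie in
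$P^-P=\Omega$. Hence $\alpha\in\Delta_U$.

The function $1/F$ is regular and zero at a general point of $D$. Choose such a
point in the cell, and write it as $b_1c_\alpha(0)b_2$ with $b_1\in B^-$ and
$b_2\in B$. Let $m_1,m_2$ be the images of $b_1,b_2$ under $P^-\to M$ and
$P\to M$. For $z\ne0$ we have $b_1c_\alpha(z)b_2\in U^-m_1\alpha(z)m_2U$, so
\[ F(b_1c_\alpha(z)b_2)=f(m_1\alpha(z)m_2). \]
The left-hand side has a pole at $z=0$, since its reciprocal is regular and
vanishes there. The right-hand side is a polynomial by Lemma~\ref{lem:test}.
This is a contradiction.
\end{proof}

We write $\tilde f\in k[G]^{U^-\times U}$ for the extension of $f\in A$.

\subsection{Properties of $\wbar M$}
We now check that $\wbar M$ is a normal reductive monoid with unit group $M$ and
Renner cone $\check C$. In particular, it is the monoid labelled by $\check C$
in Renner's classification.

\begin{prop}\label{prop:M}
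(i) $\wbar M$ is a normal affine variety of finite type.

(ii) $M\to\wbar M$ is an open embedding onto the group of units.

(iii) The image of $A\otimes\bar k$ in $\bar k[T]$ is the span of
$\check C\cap\check\Lambda$. In other words, the closure of a maximal torus in
$\wbar M_{\bar k}$ is the toric variety of $\check C$.
\end{prop}
\begin{proof}
(i) By Theorem~\ref{thm:M}, $A$ is the ring of invariants of a group acting on
the integrally closed domain $k[G]$, so it is an integrally closed domain.
Grosshans \cite{Grosshans} proved that $k[G]^U$ is finitely generated whenever
$U$ is the unipotent radical of a parabolic subgroup of $G$. By
Corollary~\ref{cor:M}, $A$ is a quotient of that algebra.

(ii) Let $\check\delta$ be the determinant of the action of $M$ on $\Lie U$. As a
weight it is $2\check\rho_G-2\check\rho_M$, where $2\check\rho$ denotes the sum
of the positive roots. So $\brac{\check\delta,\alpha_i}$ is zero for
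$i\in\Gamma_M$ and at least $2$ for the other $i$. Hence
$\brac{\check\delta,\alpha}>0$ for all $\alpha\in\Delta_U$.

For $f\in k[M]$, the expression $f(m_1\alpha(z)m_2)$ is an element of
$k[M\times M][z^{\pm1}]$, so its pole at $z=0$ has bounded order. By
Lemma~\ref{lem:test}, $\check\delta\in A$ and $\check\delta^nf\in A$ for large
$n$. Thus $M$ is the open subscheme of $\wbar M$ where $\check\delta\neq0$. It
contains every unit because $\check\delta$ is multiplicative.

(iii) The image lies in this span by the definition of $A$. Let
$\check\lambda\in\check\Lambda_G^+$. Theorem~\ref{thm:M} for the pair $B,B^-$
extends $\check\lambda$ to a regular function on $G$, invariant under the
unipotent radicals of $B^-$ and $B$. By Lemma~\ref{lem:res}, its restriction to
$M$ lies in $A$. So the image contains $\check\Lambda^+_G$. It is $W_M$-stable
because $A$ is stable under conjugation by $M$, and we conclude by
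\eqref{eqn:cone}.
\end{proof}

\section{Relation to degenerations of $G$}\label{sect:XPVin}

\subsection{The boundary degeneration}
Let $X_P:=(G\times G)/(P\times_MP^-)$ and $\wbar X_P:=\spec k[X_P]$. The map
$g\mapsto(g,1)$ induces $\wbar{G/U}\to\wbar X_P$. Let $U$ act on $X_P$ from the
left through the second factor.

\begin{thm}[{\cite[Theorem 4.1.4]{Wang}}]\label{thm:XP}
The maps $\wbar{G/U}\to\wbar X_P\to\spec k[X_P]^U$ compose to an isomorphism. In
particular, the first one is a closed embedding.
\end{thm}
\begin{proof}
We must show that $\psi\mapsto F:=\psi(\,\cdot\,,1)$ is a bijection
$k[X_P]^U\to k[G]^U$. The invariance properties of $\psi$ give
\begin{equation}\label{eqn:psi}
  \psi(g,umu^-)=F(gm^{-1}),\qquad u\in U,\ m\in M,\ u^-\in U^-,
\end{equation}
so $F$ determines $\psi$.

Conversely, let $F\in k[G]^U$. Lemma~\ref{lem:res}, applied to the left
translates of $F$, shows that $m\mapsto F(gm)$ lies in $A$ for every $g$. Hence
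$F(gm)=\sum_jF_j(g)f_j(m)$ with $F_j\in k[G]$ and $f_j\in A$. The regular
function
\[ \psi(g_1,g_2):=\sum_jF_j(g_1)\tilde f_j(g_2^{-1}) \]
satisfies \eqref{eqn:psi}. That formula gives the required invariance under
$P\times_MP^-$ and $U$ on the dense subset $G\times UMU^-$, hence everywhere.
\end{proof}

\subsection{The Vinberg semigroup}

\subsubsection{}
Let $G_\enh:=(G\times T)/Z(G)$, with the center embedded anti-diagonally. The
Vinberg semigroup $\Vin=\wbar{G_\enh}$ of \cite{Vinberg} is the monoid attached by
\S\ref{sect:cone} to the following cone (see \cite[\S 4.2.1]{Wang}): it consists
of the pairs $(\check\lambda,\check\mu)$ such that $\check\mu-w\check\lambda$ is
a non-negative rational combination of simple roots for every $w\in W$.

The characters of $(T\times T)/Z(G)$ are the pairs of weights that are congruent
modulo the root lattice. So the central torus $T$ grades $\bar k[\Vin]$ by
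$\check\Lambda$, and the elements of degree $\check\mu$ are the functions
\begin{equation}\label{eqn:Rees}
  F\otimes\check\mu:(g,t)\mapsto F(g)\check\mu(t),\qquad
  \text{where }\check\lambda\le\check\mu\text{ for all }\check\lambda\in\wt_G(F).
\end{equation}
This is the familiar description as a Rees algebra (cf.~\cite[\S 3.2]{XZ}). Put
$a_i:=1\otimes\check\alpha_i$. Let $\Vin_P\subset\Vin$ be the fiber on which
$a_i=1$ for $i\in\Gamma_M$ and $a_i=0$ for $i\notin\Gamma_M$.

\subsubsection{The idempotent $e$}
Let $\gamma:=\sum_{\alpha\in\Delta_U}\alpha$. As for $\check\delta$ above,
$\brac{\check\alpha_i,\gamma}$ is zero for $i\in\Gamma_M$ and positive otherwise.
Thus $\gamma$ is a cocharacter of $Z(M)$, defined over $k$, and we may view it
both in $G$ and in $T$. By \eqref{eqn:Rees}, the limit
\[ e:=\lim_{z\to0}\,(\gamma(z)^{-1},\gamma(z)) \]
exists in $\Vin$. It is an idempotent, it lies in $\Vin_P$, and it commutes with
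$M$. It is the element $e_P$ of \cite[\S 4.2.6]{Wang}.

As $z\to0$, conjugation by $\gamma(z)$ contracts $U$ to $1$, and conjugation by
$\gamma(z)^{-1}$ contracts $U^-$ to $1$. Hence $ue=e=eu^-$ for $u\in U$ and
$u^-\in U^-$, and so
\begin{equation}\label{eqn:ege}
  e\,(u^-mu)\,e=me .
\end{equation}
Let $e\Vin_Pe$ be the closed subscheme of $\Vin_P$ defined by $x=exe$. By
Theorem~\ref{thm:M}, the map $g\mapsto ege$ factors through a map
\[ \iota:\wbar M\to e\Vin_Pe . \]
It is a homomorphism of monoids, since it extends the homomorphism $m\mapsto me$.

\begin{thm}[{\cite[Theorem 4.2.10]{Wang}}]\label{thm:Vin}
The map $\iota$ is an isomorphism.
\end{thm}
\begin{proof}
The action of $Z(M)$ gives a grading $A=\bigoplus_\theta A_\theta$, where
$\theta$ runs over the cosets in $\check\Lambda$ of the root lattice of $M$.
Every finite subset of such a coset has an upper bound for $\le_M$.

Take $F\otimes\check\mu$ as in \eqref{eqn:Rees}, and decompose
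$F=\sum F_{\check\lambda}$ under right translation by $T$. The definition of $e$
gives
\begin{equation}\label{eqn:pull}
  \iota^*(F\otimes\check\mu)
  =\lim_{z\to0}\sum_{\check\lambda\le\check\mu}
     z^{\brac{\check\mu-\check\lambda,\gamma}}F_{\check\lambda}|_M
  =\sum_{\check\lambda\le_M\check\mu}F_{\check\lambda}|_M .
\end{equation}
This lies in $A_\theta$, where $\theta$ is the coset of $\check\mu$.

\smallskip

\emph{Surjectivity of $\iota^*$.} Let $f\in A_\theta$, and let $\check\mu$ be an
upper bound of $\wt_M(f)$ for $\le_M$. Let $G$ act on $k[G]$ by right
translation, and let $E$ be the sum of the weight spaces of weight
$\le\check\mu$. The isomorphism of Theorem~\ref{thm:M} is $M$-equivariant and $U$
fixes $\tilde f$, so $P\cdot\tilde f\subset E$. Since $U^-$ preserves $E$ and
$U^-P$ is dense, $G\cdot\tilde f\subset E$. Thus $\tilde f\otimes\check\mu$
belongs to $k[\Vin]$. By \eqref{eqn:pull}, its pullback is $f$.

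\smallskip

\emph{Injectivity of $\iota^*$.} Let $\psi\in k[\Vin]$ satisfy $\iota^*\psi=0$.
We must show that $\psi$ restricts to zero on $e\Vin_Pe$. By \eqref{eqn:pull}, we
may assume that all degrees occurring in $\psi$ lie in one coset $\theta$.
Multiplying the homogeneous components by monomials in the $a_i$, $i\in\Gamma_M$,
does not change $\psi$ on $\Vin_P$. So we may assume that $\psi$ is homogeneous,
say of degree $\check\mu$. Then \eqref{eqn:ege} gives
\[ \psi\bigl(e\cdot(u^-mu,t)\cdot e\bigr)=\check\mu(t)\,\psi(me)=0 . \]
The function $x\mapsto\psi(exe)$ therefore vanishes on a dense subset of
$G_\enh$, so it is zero in $k[\Vin]$. On $e\Vin_Pe$ it coincides with $\psi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT}
I.~V. Arzhantsev and D.~A. Timashev, \emph{On the canonical embeddings of certain
homogeneous spaces}, arXiv:math/0308201.

\bibitem{BFGM}
A.~Braverman, M.~Finkelberg, D.~Gaitsgory, and I.~Mirkovi\'c, \emph{Intersection
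cohomology of Drinfeld's compactifications}, Selecta Math. (N.S.) \textbf{8}
(2002), 381--418.

\bibitem{BG}
A.~Braverman and D.~Gaitsgory, \emph{Geometric Eisenstein series}, Invent. Math.
\textbf{150} (2002), 287--384.

\bibitem{Doty}
S.~Doty, \emph{Representations of reductive normal algebraic monoids},
arXiv:1401.1407.

\bibitem{GK}
W.~Goldring and J.-S. Koskivirta, \emph{Griffiths--Schmid conditions for
automorphic forms via characteristic $p$}, arXiv:2211.16819.

\bibitem{Grosshans}
F.~D. Grosshans, \emph{The invariants of unipotent radicals of parabolic
subgroups}, Invent. Math. \textbf{73} (1983), 1--9.

\bibitem{Jantzen}
J.~C. Jantzen, \emph{Representations of algebraic groups}, second ed.,
Mathematical Surveys and Monographs, vol.~107, Amer. Math. Soc., 2003.

\bibitem{Renner}
L.~E. Renner, \emph{Linear algebraic monoids}, Encyclopaedia of Mathematical
Sciences, vol.~134, Springer, 2005.

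\bibitem{Schieder}
S.~Schieder, \emph{Geometric Bernstein asymptotics and the
Drinfeld--Lafforgue--Vinberg degeneration for arbitrary reductive groups},
arXiv:1607.00586.

\bibitem{Vinberg}
E.~B. Vinberg, \emph{On reductive algebraic semigroups}, Lie groups and Lie
algebras: E.~B. Dynkin's Seminar, Amer. Math. Soc. Transl. Ser.~2, vol.~169,
1995, pp.~145--182.

\bibitem{Wang}
J.~Wang, \emph{On the reductive monoid associated to a parabolic subgroup},
J. Lie Theory \textbf{27} (2017), no.~3, 637--655; arXiv:1602.07233.

\bibitem{XZ}
L.~Xiao and X.~Zhu, \emph{On vector-valued twisted conjugate invariant functions
on a group}, arXiv:1802.05299.

\end{thebibliography}

\end{document}
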